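\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MMM}{\textsf{MMM}}

\title{Changing Bases Greedily:\\ A Short Proof for Online Matroid Maintenance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multistage matroid maintenance, an online algorithm must hold a base of a
matroid at each of $T$ timesteps. It pays changing costs for the elements it
holds, and an acquisition cost whenever an element enters the base. The main
theorem of Gupta, Talwar and Wieder (2014) gives a polynomial-time randomized
algorithm with competitive ratio
$O(\log m\cdot\log(r\min\{T,a_{\max}/a_{\min}\}))$. Here $m$ is the number of
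elements, $r$ is the rank, and the acquisition costs lie in
$[a_{\min},a_{\max}]$. For uniform acquisition costs the ratio is
$O(\log m\log r)$.

We give a short proof of this theorem from first principles. The algorithm keeps
multiplicative weights, and refills its base greedily in the order of
exponential clocks. This rounding never fails and has no parameter, and one
calculation gives both terms of the minimum.
\end{abstract}

\section{Introduction}

When costs drift over time, a good solution has to be revised, and revisions
have a cost of their own. A network operator who keeps a spanning tree, for
instance, pays a daily rent for each link in the tree and a setup fee for each
link she adds. Following the cheapest tree every day may run up large fees,
while keeping one tree may run up a large rent. The \emph{Multistage Matroid
Maintenance} problem (\MMM) asks for the best tradeoff when spanning trees are
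replaced by the bases of any matroid. (Section~\ref{sec:prelims} has the formal
definition.)

Gupta, Talwar and Wieder~\cite{GTW} introduced the problem and gave a
polynomial-time randomized online algorithm for it. They show a competitive
ratio of $O(\log m\log rT)$ for arbitrary acquisition costs (their Section~4.1).
A further argument gives $O(\log m\log(r\,a_{\max}/a_{\min}))$ for an arbitrary
horizon (their Section~4.2). In Section~\ref{sec:online} we prove both bounds at
once, for a single algorithm that is not told $T$. The analysis of the cost uses
no outside result. The only algorithmic black box is submodular function
minimization, which finds a violated constraint; \cite{GTW} needs such a
separation routine too.

The abstract of~\cite{GTW} quotes the ratio as $O(\log m\log r)$. The bounds
above give this whenever $T$ or $a_{\max}/a_{\min}$ is polynomial in $r$. With
both unrestricted, no online algorithm has that ratio, as
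Appendix~\ref{sec:lower} explains.

\subsection{Techniques}

The proof in~\cite{GTW} solves a covering LP with box constraints, using an
online solver as a black box and a separate lemma to limit the number of
constraints it is given. The solution is rounded at a fixed scale, which is
analyzed through contention resolution, repeated contraction and a Chernoff
bound. A rounded set may fail to span, and must then be repaired. To remove the
dependence on $T$, time is subdivided at two levels, the coordinatewise minimum
of the fractional bases in each piece is shown to be nearly feasible, and the
thresholds are redrawn after each failure.

We keep their division of each element's timeline into intervals, and the plan of
rounding a fractional solution. The rest is replaced as follows.

First, we give each element an exponential clock whose rate is its weight, and
extend the surviving part of the base in the order the clocks ring. The result is
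always a base, so there is nothing to repair. Rates may exceed $1$, so box
constraints are not needed. A plain doubling rule then maintains the weights, and
doubling also bounds the number of iterations.

Second, two observations about this rule remove the horizon. Between weight
increases, clocks can only be switched off, so a whole stretch of time is
controlled by its last step. Moreover, the total weight never exceeds $3r^2$,
although the algorithm does nothing to enforce this. Together they let us charge
the unlucky insertions of a stretch to the weight increase that opened it.

\subsection{Related Work}

The closest work is~\cite{GTW}. Our intervals are those of their online
reduction, and keeping an element until its interval ends is the idea of their
Lemma~2.1. They also charge bad rounding events to the spending of the fractional
solution. The weight update and its analysis are the standard ones for online
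covering, due to Alon et al.~\cite{AAABN} and Buchbinder and Naor~\cite{BN}. We
apply them to Wolsey's constraints for submodular cover~\cite{Wol}.

Gupta and Levin~\cite{GL} use those constraints for online submodular cover, and
their rounding analysis is shorter than the one in~\cite{GTW}. It rests on an
exponential-clock argument of Calinescu et al.~\cite{CCPV}. Our
Lemma~\ref{lem:clock} is the matroid case of that argument, and we include its
proof; Karger~\cite{Kar} proved earlier sampling bounds of this kind. The
algorithm of~\cite{GL} retains the black-box solver and the repair step. It does
not treat holding costs, and its ratio depends on $T$.

Competing exponential clocks were used for rounding by Buchbinder, Naor and
Schwartz~\cite{BNS}, and online, for set cover with service costs, by
Buchbinder, Chen and Naor~\cite{BCN}. Our greedy step is a matroid version of
that rule. What we add is its horizon-free analysis through the two observations
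above.

\section{From Holding Costs to Prices}
\label{sec:prelims}

Let $\M$ be a matroid of rank $r\ge1$ on a set $E$ of $m$ elements, given by an
independence oracle. A set $S$ \emph{spans} if $\rank(S)=r$, and a \emph{flat} is
a set $F$ with $\spn(F)=F$. For a function $x$ on $E$ we write
$x(S)=\sum_{e\in S}x(e)$.

\subsubsection*{The Problem}

Each element has an acquisition cost $a(e)\ge0$. At time $t=1,\dots,T$ the
algorithm sees holding costs $c_t(e)\in[0,\infty]$ and chooses a base $B_t$. With
$B_0=\emptyset$, its total cost is
\[
  \textstyle\sum_t\big(c_t(B_t)+a(B_t\setminus B_{t-1})\big).
\]
The adversary is oblivious, so the input is fixed in advance. Let
$O_1,\dots,O_T$ be an optimal sequence of bases, and assume that its cost $\OPT$
is finite. Put
\[
  \kappa:=\min\{T,\ a_{\max}/a_{\min}\},
\]
with $\kappa:=T$ if $a_{\min}=0$.

\subsubsection*{Intervals and Prices}

For each element $e$ we cut time into \emph{intervals}. The first begins at
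time~$1$. After an interval begins at time $s$, the next begins at the first
$t>s$ with $c_s(e)+\dots+c_t(e)>a(e)$. Intervals of different elements are
regarded as distinct objects.

The \emph{price} $p(I)$ of an interval $I$ of $e$ is the larger of $a(e)$ and
$\sum_{t\in I}c_t(e)$. Only an interval with a single step can have
$p(I)>a(e)$. Hence
\[
  p(I)=p_t(e):=\max\{a(e),c_t(e)\}\qquad\text{for every }t\in I,
\]
and the price is known when $I$ begins. Acquiring $e$ once and holding it through
all of $I$ costs at most $2p(I)$. Call $I$ \emph{used} if $e\in O_t$ for some
$t\in I$.

\begin{lemma}\label{lem:price}
The used intervals have total price at most $3\,\OPT$.
\end{lemma}

\begin{proof}
Consider a maximal run of consecutive times at which the optimum holds $e$. It
pays $a(e)+h$ for the run, where $h$ is the holding cost. Suppose the run meets
$q$ intervals of $e$. Any of them with price above $a(e)$ is a single step of the
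run, so their total price is at most $q\,a(e)+h$. Each of them other than the
first and last, extended by the following step, lies inside the run and has
holding cost above $a(e)$. These extended intervals cover each step at most
twice, so $(q-2)\,a(e)\le2h$. The total price is thus at most $2a(e)+3h$. Now sum
over all runs.
\end{proof}

\section{Online \MMM}
\label{sec:online}

The algorithm maintains an independent set $B$, initially empty, and for each
element a weight $x(e)$ and a random number $Z(e)$. At time $t$ it performs three
steps.

\begin{enumerate}
\item \textbf{Reset.} For each $e$ that begins a new interval, remove $e$ from
  $B$ if present, set $x(e):=0$, and draw a fresh independent $Z(e)$ from the
  exponential distribution of mean $1$.

\item \textbf{Boost.} While some flat $F$ has $x(E\setminus F)<k:=r-\rank(F)$,
  let $\delta:=\min_{e\notin F}p_t(e)$ and set
  \[
    x(e):=x(e)+\frac{\delta}{p_t(e)}\Big(x(e)+\frac1m\Big)
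    \qquad\text{for all }e\notin F.
  \]

\item \textbf{Refill.} Scan $E$ in increasing order of the \emph{keys}
  $K_t(e):=Z(e)/x(e)$, and insert $e$ into $B$ whenever $e\notin\spn(B)$. Output
  the resulting base $B_t:=B$.
\end{enumerate}

An element of weight zero has key $\infty$. The number $\delta$ is finite,
because $O_t$ has an element outside $F$. To allow zero and infinite prices, we
read $0/0=1$, $\delta/\infty=0$ and $\infty\cdot0=0$.

We call each iteration of Step~2 a \emph{boost}, and write $x_t$ for the weights
at the end of time $t$. The weights do not depend on the random choices, and they
satisfy
\begin{equation}\label{eq:feas}
  x_t(E\setminus F)\ge r-\rank(F)\qquad\text{for every flat }F.
\end{equation}
Taking $F$ to be the span of the support of $x_t$ shows that this support spans.
So only elements with finite keys are ever inserted.

\subsection{Bounding the Weights}

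\begin{lemma}\label{lem:mass}
At all times, $x(A)\le3r\cdot\rank(A)$ for every $A\subseteq E$. In particular
$x(e)\le3r$ and $x(E)\le3r^2$.
\end{lemma}

\begin{proof}
This holds for $x=0$ and is preserved by resets. A boost on $F$ leaves the
weights in $F$ unchanged, and ends with $x(E\setminus F)\le2k+1\le3r$. If
$A\subseteq F$, then $x(A)$ does not change. Otherwise
$\rank(A\cap F)\le\rank(A)-1$, since $F$ is a flat, and after the boost
\[
  x(A)\le x(A\cap F)+x(E\setminus F)\le3r(\rank(A)-1)+3r.\qedhere
\]
\end{proof}

\paragraph{Running Time.}
Let $\ell:=\log_2(1+3rm)=O(\log 2m)$. By Lemma~\ref{lem:mass}, $1+m\,x(e)$ stays
in $[1,2^\ell]$. A boost multiplies this quantity by $1+\delta/p_t(e)$ for each
$e\notin F$, which doubles it for a cheapest such $e$. So there are at most
$m\ell$ boosts per timestep, and the weights have polynomial bit length.

To find $F$, minimize the submodular function $\rank(S)+x(E\setminus S)$. A
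rational-valued submodular function given by a value oracle can be minimized in
polynomial time~\cite{Sch}. The span of a minimizer is again a minimizer, and it
is a violated flat exactly when the minimum is below $r$. The algorithm therefore
runs in polynomial time. (As in~\cite{GTW}, we allow it to draw and compare
random reals.)

\paragraph{The Fractional Cost.}
Call a timestep \emph{active} if it contains a boost. For an interval $I$ of $e$,
let $x_I$ be the final, and hence largest, weight of $e$ during $I$. Define
\[
  D:=\sum_{\text{boosts}}k\delta,\qquad
  P:=\sum_{\text{intervals }I}p(I)\,x_I,\qquad
  Q:=\sum_{s\text{ active}}\ \sum_{e\in E}p_s(e)\,x_s(e).
\]

\begin{lemma}\label{lem:frac}
We have \textup{(a)} $D\le3\ell\cdot\OPT$, \textup{(b)} $P\le2D$, and
\textup{(c)} $Q\le5r^2\kappa D$.
\end{lemma}

\begin{proof}
(a) In a boost at time $t$, the base $O_t$ has at least $k$ elements outside $F$.
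Charge $\delta$ to the current interval of each of them; these intervals are
used. Since $\log_2(1+y)\ge y$ on $[0,1]$, a boost that charges an interval $I$
of $e$ raises $p(I)\log_2(1+m\,x(e))$ by at least $\delta$. During $I$ this
quantity is nondecreasing and lies in $[0,\ell\,p(I)]$. So $I$ is charged at most
$\ell\,p(I)$ in total, and Lemma~\ref{lem:price} applies.

(b) A boost contributes at most
$\delta\sum_{e\notin F}(x(e)+1/m)\le\delta(k+1)\le2k\delta$ to $P$.

(c) Each inner sum in $Q$ is at most $P$, so $Q\le2TD$. Now suppose
$a_{\min}>0$. The terms of $Q$ with $p_s(e)>a(e)$ come from distinct single-step
intervals, so they total at most $P$. By Lemma~\ref{lem:mass}, the other terms
total at most $3r^2a_{\max}$ per active step. Every boost has
$k\delta\ge a_{\min}$, so at most $D/a_{\min}$ steps are active. Hence also
$Q\le(2+3r^2a_{\max}/a_{\min})D$.
\end{proof}

\subsection{The Greedy Rounding}

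For fixed $t$, the keys $K_t(e)$ are independent exponential variables with rates
$x_t(e)$. Let $S_t(\lambda):=\{e: K_t(e)<\lambda\}$. The next lemma is
known~\cite{CCPV,GL}.

\begin{lemma}\label{lem:clock}
For all $t$ and all $\lambda\ge0$, we have
$\Pr[S_t(\lambda)\text{ does not span}]\le r\exp(-\lambda)$.
\end{lemma}

\begin{proof}
As $\lambda$ grows, $S_t(\lambda)$ is a finite Markov chain in which each absent
element $e$ joins at rate $x_t(e)$. The rank rises by one exactly when the new
element lies outside the current span. So
$d(\lambda):=\E[r-\rank(S_t(\lambda))]$ satisfies
\[
  d'(\lambda)=-\E\big[x_t\big(E\setminus\spn(S_t(\lambda))\big)\big]\le-d(\lambda),
\]
by~\eqref{eq:feas}. Thus $d(\lambda)\le r\exp(-\lambda)$, and Markov's inequality
gives the claim.
\end{proof}

\begin{theorem}\label{thm:main}
The algorithm runs in polynomial time, and its expected cost is at most
\[
  6\log_2(1+3rm)\,\big(2\ln(5r^3\kappa)+1\big)\cdot\OPT
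  \;=\;O\Big(\log(2m)\cdot
  \log\Big(2r\min\Big\{T,\frac{a_{\max}}{a_{\min}}\Big\}\Big)\Big)\cdot\OPT.
\]
\end{theorem}

\begin{proof}
An inserted element stays in $B$ until its interval ends, and is then removed. So
each interval has at most one insertion, and the algorithm pays at most twice the
total price of its insertions. Let $L:=\ln(5r^3\kappa)$. Call an insertion
\emph{early} if the inserted element has key at most $L$, and \emph{late}
otherwise.

\medskip\noindent\emph{Early insertions.}
An early insertion during an interval $I$ of $e$ requires $Z(e)\le Lx_I$, which
has probability at most $Lx_I$. So the early insertions have expected total price
at most $LP$.

\medskip\noindent\emph{Late insertions.}
Time $1$ is active, so we can partition time into \emph{stretches} $[s,u]$ in
which $s$ is the only active step. Fix a stretch. After time $s$, weights change
only by being reset to zero. Each key therefore either keeps its value throughout
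the stretch, or jumps to $\infty$ and stays there. In particular
$S_u(\lambda)\subseteq S_t(\lambda)$ for all $t\in[s,u]$ and all $\lambda$.

Suppose $e$ is inserted at a time $t\in[s,u]$, with key $\lambda$. This key is
finite, so $e$ is still in the interval containing $s$. Its price is then
$p_s(e)$, and $\lambda=K_s(e)$. Just before the insertion, $B$ is not a base, and
the scan has ensured $S_t(\lambda)\subseteq\spn(B)$. So $S_t(\lambda)$ does not
span, and neither does its subset $S_u(\lambda)\setminus\{e\}$.

If $x_s(e)=0$, no such insertion occurs. Otherwise $K_s(e)$ has density
$x_s(e)\Pr[K_s(e)>\lambda]$, and is independent of the keys of all other
elements. Hence
\begin{align*}
  \Pr[e\text{ is inserted late in }[s,u]]
  &\le\int_L^\infty x_s(e)\,\Pr[K_s(e)>\lambda]\,
      \Pr[S_u(\lambda)\setminus\{e\}\text{ does not span}]\,d\lambda\\
  &\le x_s(e)\int_L^\infty\Pr[S_u(\lambda)\text{ does not span}]\,d\lambda
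  \;\le\;x_s(e)\cdot r\exp(-L).
\end{align*}
The second inequality uses independence again, together with the fact that
$K_s(e)>\lambda$ implies $e\notin S_u(\lambda)$. The third is
Lemma~\ref{lem:clock}. Multiplying by $p_s(e)$ and summing over elements and
stretches, the late insertions have expected total price at most $r\exp(-L)\,Q$.

\medskip
By Lemma~\ref{lem:frac} and the choice of $L$, the expected cost is at most
\[
  2\big(LP+r\exp(-L)\,Q\big)\le2(2L+1)D\le6\ell(2L+1)\cdot\OPT.\qedhere
\]
\end{proof}

The proof uses only that each $O_t$ spans. So the same guarantee holds for the
spanning-set version of the problem, called \textsf{MSM} in~\cite{GTW}.

\section{Conclusions}

Resetting, doubling and greedy refilling are enough to obtain both online bounds
of~\cite{GTW}. The horizon and the spread of the acquisition costs play no part
in the algorithm. They enter the analysis only through
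Lemma~\ref{lem:frac}(c). Our argument loses a factor of $\log r$ in the rounding
even when all acquisition costs are equal, and we do not know whether the
algorithm itself must lose it in that case.

\appendix

\section{A Lower Bound: The Dependence on $\kappa$ Is Needed}
\label{sec:lower}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows that
the ratio there cannot be replaced by $O(\log m\log r)$ on all instances.
Doron-Arad and Naor~\cite[Theorem~1.2]{DN} prove that, regardless of running
time, every randomized algorithm for unweighted online set cover with $N$ sets
has competitive ratio $\Omega(\sqrt N)$. Their universe has size exponential in
$N$. We combine this with the reduction of~\cite[Sections~3.2 and~4.3]{GTW}.

\begin{theorem}
If $T$ is unrestricted and the acquisition costs lie in $\{0,1\}$, every
randomized online algorithm for \MMM\ has competitive ratio $\Omega(\sqrt r)$,
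even on graphic matroids with $m=O(r^2)$.
\end{theorem}

\begin{proof}
Take a root and one vertex for each of the $N$ sets. Join the root to each other
vertex by a \emph{paid} edge, with acquisition cost $1$ and no holding cost. Also
join every pair of vertices by a \emph{free} edge, with acquisition cost $0$.
Then $r=N$ and $m=O(N^2)$. When an item arrives, let $U$ consist of the vertices
of the sets that contain it. Give holding cost $\infty$ to the free edges with
exactly one end in $U$, and $0$ to the other free edges.

A spanning tree of finite cost must contain a paid edge into $U$. So an algorithm
for \MMM\ yields an online set cover of no greater cost, by buying a set when its
paid edge is first acquired. Conversely, the paid edges of any cover form a star,
which at every step extends to a spanning tree by free edges of zero holding
cost. Hence $\OPT$ is at most the size of a smallest cover, and the lower bound
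transfers.
\end{proof}

\end{document}
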